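\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\TT{\mathbb T}
\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\M{\mathcal M}\def\X{\mathcal X}\def\C{\mathcal C}
\def\Lst{\mathcal L}\def\K{\mathcal K}\def\Ord{\mathcal O}
\def\ent{\mathsf H}\def\mi{\mathsf I}\def\kk{\mathsf k}
\def\sP{\mathsf P}\def\fa{\mathfrak a}\def\bb{\mathbf b}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Quasi-local $K$-theory and coarse embeddability]
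{A $K$-Theoretic Distinction between Roe and Quasi-Local Algebras inside Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved the coarse Baum--Connes conjecture for all metric spaces of bounded geometry which coarsely embed into a Hilbert space. We show that this theorem has no analogue for the quasi-local algebra. More precisely, we construct a coarsely embeddable space of bounded geometry for which the inclusion of the Roe algebra into the quasi-local algebra is \emph{not} surjective on $K_0$. The space is obtained from random quotients of homology covers. The new class is the index of a Dirac operator, whose quasi-locality follows from an invariance principle for the sparse words of a random code.
\end{abstract}

\maketitle

\section{Introduction}

Higher index theory attaches two $C^*$-algebras to a metric space $X$ of bounded geometry, both going back to Roe \cite{Roe88}. The Roe algebra $C^*(X)$ is generated by the locally compact operators of finite propagation, and it receives the indices of elliptic differential operators. The quasi-local algebra $C^*_q(X)$ consists of the locally compact operators whose corners between distant sets are small, and it receives the indices of elliptic pseudo-differential operators \cite{Eng14}. We write $\iota\colon C^*(X)\hookrightarrow C^*_q(X)$ for the inclusion.

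The comparison of the algebras themselves is now complete. \v Spakula and Zhang \cite{SZ20} showed that they agree under Property A. Ozawa \cite{Oza25} showed that they differ for expanders, and Fu, Li and Zhang \cite{FLZ26} showed that they differ whenever Property A fails.

Much less is known in $K$-theory. Li, Zhang and Zhu \cite{LZZ26} found the first distinction, for the \emph{uniform} algebras of expanders with logarithmic girth, and left the non-uniform case open. Away from expanders one might expect agreement. Indeed, the standard hypothesis under which $K_*(C^*(X))$ can be computed is not Property A but the weaker condition of coarse embeddability into a Hilbert space \cite{Yu00}.

\begin{question}\label{ques}
Let $X$ have bounded geometry and coarsely embed into a Hilbert space. Does $\iota$ induce an isomorphism on $K$-theory?
\end{question}

Bao, Chen and Zhang \cite{BCZ23} gave a positive answer with $C^*_q(X)$ replaced by the strongly quasi-local algebra, but that algebra has since been shown to equal $C^*(X)$ \cite{FLZ26}. For coarsely embeddable graphs of large girth, $\iota_*$ is injective on $K_0$ by \cite[Theorem G]{LZZ26}, and the question of surjectivity is raised there.

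\subsection{Main results}
We answer Question~\ref{ques} in the negative.

\begin{introthm}\label{thm:A}
There is a sparse metric space $X$ of bounded geometry which coarsely embeds into a Hilbert space, such that
\[
\iota_*\colon K_0(C^*(X))\longrightarrow K_0(C^*_q(X))
\]
is not surjective. Its cokernel has uncountable rank.
\end{introthm}

Thus $X$ satisfies the coarse Baum--Connes conjecture by \cite{Yu00}, while the assembly map with values in $K_*(C^*_q(X))$ is not surjective. As in \cite{LZZ26}, the new classes are detected by rank profiles. We deduce Theorem~\ref{thm:A} from the following.

\begin{introthm}\label{thm:B}
There are a coarse disjoint union $X=\bigsqcup_iX_i$ of finite metric spaces and block-diagonal projections $p=(p_i)$ and $p^0=(p_i^0)$ in $C^*_q(X)$ such that:
\begin{enumerate}
\item $X$ is a subspace of a coarse disjoint union of graphs with bounded valency and large girth;
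\item $X$ coarsely embeds into a Hilbert space;
\item $p-p^0$ is a ghost, and $\rank(p_i)-\rank(p_i^0)=1$ for every $i$.
\end{enumerate}
\end{introthm}

Our $X$ carries the metric induced from the ambient graphs. We do not decide whether it can be taken to be a union of large girth graphs itself, nor whether $\iota_*$ is injective for every coarsely embeddable space.

\subsection{Idea of the proof}
On a flat torus, the commutator of the Dirac operator with a scalar function is bounded by the Lipschitz constant, whatever the dimension. We construct bounded-degree graphs whose functions of low energy are distributed like polynomials on such a torus, and transplant the Dirac operator.

We start from the homology covers of Arzhantseva, Guentner and \v Spakula \cite{AGS12}, modified so that many walkers move at the same time. We divide such a cover by a random group of deck transformations and by a quasirandom symmetry group. The large number of walkers leaves room for the quotient to embed into a Hilbert space. The surviving Fourier modes form a random code. We show that its sparse words factor into ``atoms'', and that for symmetric functions the atoms behave like independent variables (Theorem~\ref{thm:invariance}). The main step is an entropy argument, which shows that almost all additive relations between sparse words are cancellations of atoms.

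Several ingredients have antecedents elsewhere. Quotients of cubes by codes appear in \cite{KN06,BGH15}, and random codes with a group symmetry in \cite{BM06}. The sampling process in Section~\ref{sec:invariance} is inspired by the container method \cite{BMS15}, and the reduction to Gaussian generators is in the spirit of \cite{DS14}.

\subsection*{Organisation}
Section~\ref{sec:prelim} collects known results. We build the covers in Section~\ref{sec:cover} and their quotients in Section~\ref{sec:quotient}. Sections~\ref{sec:factor} and~\ref{sec:invariance} treat factorisation and the invariance principle. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a discrete metric space of bounded geometry and $\mathcal H_0$ a separable infinite-dimensional Hilbert space. An operator $T$ on $\ell^2(X;\mathcal H_0)$ is \emph{locally compact} if its entries $T_{x,y}$ are compact. It is \emph{quasi-local} if
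\[
\sup\{\|1_UT1_V\|:d(U,V)>R\}\to0\quad\text{as }R\to\infty,
\]
and it is a \emph{ghost} if $\|T_{x,y}\|\to0$ at infinity. The ghosts in $C^*(X)$ and $C^*_q(X)$ form ideals $G(X)$ and $G_q(X)$.

The space $X$ is \emph{sparse} if it is a coarse disjoint union of finite spaces $X_i$. In this case, cutting down to the diagonal blocks is a homomorphism modulo null sequences. It induces a map
\[
\rank\colon K_0(C^*_q(X))\longrightarrow\textstyle\prod_i\ZZ\big/\bigoplus_i\ZZ
\]
which vanishes on classes of compact projections.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item \cite[Theorem E]{LZZ26} If $X$ is a coarse disjoint union of finite graphs with bounded valency and girth tending to infinity, then $\iota$ induces an isomorphism $C^*(X)/G(X)\cong C^*_q(X)/G_q(X)$.
\item \cite{Fin14}, \cite[Theorem 5.3]{WFZ25} If $X$ coarsely embeds into a Hilbert space, then the inclusion of the compact operators into $G(X)$ induces an isomorphism on $K_0$.
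\end{enumerate}
\end{prop}

By compression, (1) also holds for subspaces of such unions.

A \emph{multilinear polynomial} on a torus is a linear combination of monomials $\prod_{a\in I}t_a^{\pm1}$, where such a monomial has degree $|I|$. The \emph{influences} of $f$ are the numbers $\|f-E_af\|_2$, where $E_a$ averages over $t_a$. Let $f$ be homogeneous of degree $k$ and let $0<i<k$. The $i$-th \emph{flattening} of $f$ is a matrix indexed by the monomials of degrees $i$ and $k-i$. Its entry at a pair of monomials is the coefficient of their product in $f$.

\begin{prop}\label{prop:tools}
\leavevmode
\begin{enumerate}
\item \cite{Gow08,NP11} If all non-trivial irreducible representations of a finite group $\Pi$ have dimension at least $d$, then every subset $B$ of density greater than $d^{-1/3}$ satisfies $B^3=\Pi$.
\item \cite{HM13} Let $\psi$ be a unit vector in a tensor product of finite-dimensional Hilbert spaces. Suppose that its reduced density matrix $\rho_J$ satisfies $\operatorname{tr}\rho_J^2\ge1-\varepsilon$ for every set $J$ of factors. Then $\psi$ is within $C\sqrt\varepsilon$ of a product of unit vectors, where $C$ is absolute.
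\item \cite{MOO10,NuP05} Multilinear polynomials of degree at most $k$ satisfy $\|f\|_r\le C_{k,r}\|f\|_2$ for $r<\infty$. For an $L^2$-bounded sequence of homogeneous ones of degree $k\ge1$, suppose that the largest influence and the operator norms of the flattenings tend to zero. Then the real and imaginary parts are asymptotically Gaussian.
\end{enumerate}
\end{prop}

We write $\ent$ and $\mi$ for Shannon entropy and mutual information.

\subsection*{Conventions}
Until Section~\ref{ssec:final} we fix $\kappa\in(0,1)$ and put $\kappa_0:=\kappa/100$. All objects depend on a multiple $\ell$ of $70$, which tends to infinity. Given $\ell$, we choose a prime $n>\ell$ with
\[
m:=\lfloor\kappa\log n/(10\ell)\rfloor\ge\ell^2,
\]
put $M:=n\ell$, and then choose a sufficiently large prime $q$. The notation $o(1)$ refers to $\ell\to\infty$, and all statements are for large $\ell$. \emph{Bounded} means bounded independently of $\ell$, while \emph{absolute} means independent of $\kappa$ as well.

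\section{A homology cover with many walkers}\label{sec:cover}

In this section, all constants $C$ are absolute.

\subsection{The base graph}
By \cite{LPS88}, there is a finite set freely generating a subgroup $\Gamma\le PGL_2(\mathbb Q(i))$ with the following property. For suitable arbitrarily large primes $q\equiv2\pmod{35}$, its reduction generates $\mathsf G:=PSL_2(\FF_q)$, and the non-trivial eigenvalues of the associated simple random walk have modulus at most $1/100$. Put
\[
\Pi:=\mathsf G\times\mathsf G .
\]
The order of $\Pi$ is prime to $35$. Its non-trivial irreducible representations over $\mathbb C$, $\FF_5$ and $\FF_7$ have dimension at least $(q-1)/2$.

Let $F$ be the free product of $102$ copies of $\Gamma$, with basis $S=S_1\sqcup\dots\sqcup S_{102}$. For $j\in\ZZ/M=\ZZ/n\times\ZZ/\ell$, set
\[
j^{(k)}:=0\quad(k\le100),\qquad j^{(101)}:=j\bmod n,\qquad j^{(102)}:=j\bmod\ell .
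\]
For each $k$ and each value $a$ of $j^{(k)}$, we will choose $g_{k,a},h_{k,a}\in SL_2(\ZZ)$. Let $\Omega:=\mathsf G^{2M}$, with coordinates $x=(x_j,y_j)_{j\in\ZZ/M}$. A generator $s\in S_k$ acts on $\Omega$ by
\[
x_j\mapsto x_j\,g_{k,a}sg_{k,a}^{-1},\qquad y_j\mapsto y_j\,h_{k,a}sh_{k,a}^{-1},\qquad\text{where }a=j^{(k)}.
\]

For each $p\in\{5,7\}$ we have $M$ \emph{walkers} $u_j\in\Pi$, given by
\[
u_j=(x_j,y_j)\quad(p=5),\qquad u_j=(x_{j+1},y_j)\quad(p=7).
\]
For either prime, the walkers identify $\Omega$ with $\Pi^M$. Cut each of $\ZZ/n$ and $\ZZ/\ell$ into two intervals, as equal as possible. This cuts $\ZZ/M$ into four rectangles, whose sizes are divisible by $35$.

To each prime and each rectangle we attach a graph with vertex set $\Pi$, called a \emph{board}, on which the corresponding walkers move. Its edges come in \emph{types} $(s,a)$, where $s\in S_k$ and $a=j^{(k)}$ for some $j$ in the rectangle. The edge of this type starting at $u$ is the move which walker $j$ makes from $u$ under $s$. The \emph{multiplicity} of a type is the number of walkers using it. It is at least $\ell/2$, with equality for $k=101$. The edges with $k\le100$ form the \emph{core}. The group $\Pi$ acts by left translation on the boards and on $\Omega$, and each type is a free orbit of edges.

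\begin{lem}\label{lem:base}
The matrices $g_{k,a},h_{k,a}$ can be chosen so that, for large $q$:
\begin{enumerate}
\item the conjugated generators satisfy no relation of length at most $10\ell M$ in $\mathsf G$;
\item the graph $\Omega$ has an absolute spectral gap;
\item the non-trivial eigenvalues of the random walk on the core of a board have modulus at most $1/25$.
\end{enumerate}
\end{lem}

\begin{proof}
Each relation in (1) defines a proper subvariety in the space of conjugating matrices. To see this, take a nilpotent matrix $\nu\neq0$ whose kernel is fixed by no non-trivial element of $\Gamma$. Conjugate by the matrices $1+et\nu$ for distinct integers $e$, and look at the leading coefficient in $t$. Hence a Zariski generic choice gives (1).

The $k$-th free factor of $F$ maps onto a twisted diagonal copy of $\mathsf G$ in $\Omega$. Let $E_k$ be the averaging projection over this copy, acting on functions of mean zero. In each pair of coordinates, at least two of the twisted diagonals have different images. By Goursat's lemma, the corresponding algebraic subgroups generate $SL_2^{2M}$, so a sufficiently long product map from them is dominant.

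By generic smoothness and the Lang--Weil bound, the corresponding convolution of uniform measures is the sum of a measure with density $O_{M}(1)$ and a measure of mass $O_{M}(1/q)$. Its norm in every non-trivial irreducible representation is therefore $O_M(q^{-1/2})$. Applying this to a power of $E_1\cdots E_{102}\cdots E_1$, we get $\|E_{102}\cdots E_1\|\to0$ as $q\to\infty$. An almost invariant vector is close to the range of every $E_k$, so (2) follows.

On a board, any two of the core diagonals generate. The same argument shows that their $100$ projections are asymptotically orthogonal. This gives (3).
\end{proof}

\begin{lem}\label{lem:cheeger}
Let $p\in\{5,7\}$, and let $\phi$ be a function on $\Omega$, or on the core of a board, with values in an $\FF_p$-vector space. Suppose that for each generator $s$, the function $\phi(xs)-\phi(x)$ is constant outside a set of measure $\varepsilon$. Then $\phi$ is constant outside a set of measure $C\varepsilon$.
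\end{lem}

\begin{proof}
We may assume that $\varepsilon$ is small. If the constants are zero, this is Cheeger's inequality. In general, that case shows that $\phi(gx)-\phi(x)$ equals a constant $c(g)$ outside measure $C\varepsilon$. Then $c$ is a homomorphism from a group of order prime to $p$. Hence $c=0$, and the result follows by averaging over $g$.
\end{proof}

\subsection{Cochains}
Let $C^1$ and $C_1$ be the groups of $1$-cochains and $1$-chains on the union of the eight boards, with coefficients in $\FF_p$ on the boards belonging to $p$. They are dual to each other, and we write $\chi_\theta$ for the character of $C_1$ given by $\theta\in C^1$. A subscript $p$ denotes the $p$-part of a group.

A cochain is \emph{constant} if it is constant on each type. Let $N$ be the group of constant cochains whose sum over the $M$ edges crossed by the walkers is zero, for each prime and each $s\in S$. Set
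\[
\M:=C^1/(\delta C^0+N),\qquad\Lambda:=(\delta C^0+N)^\perp=\widehat\M .
\]

Give each edge the \emph{weight} equal to its multiplicity divided by $|\Pi|$, and write $w$ for the resulting measure. The weight of a cochain is that of its support. The norm $\|\theta\|$ of a class in $\M$ is the least weight of a representative. We use the same terminology for cochains with values in $\FF_p^s$. Every type has total weight at least $\ell/2$, so any sets of edges $Y,Z$ satisfy
\begin{equation}\label{eq:spread}
\EE_{\pi\in\Pi}\,w(Y\cap\pi Z)\le2w(Y)w(Z)/\ell .
\end{equation}

A set of edges is \emph{closed} if it contains the whole star of every vertex having at least $1/8$ of its core edges in the set. The \emph{closure} of a set is its smallest closed superset.

\begin{lem}\label{lem:hull}
Assume that all sets of edges below have bounded weight.
\begin{enumerate}
\item The closure of $T$ has weight at most $Cw(T)$.
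\item If $c$ is constant and $\delta\phi+c$ has bounded weight, then $c=0$. Moreover, after subtracting a constant from $\phi$ on each board, the stars of $\supp\phi$ have total weight at most $Cw(\delta\phi)$.
\item Let $Y,Z$ be closed and let $\theta$ be supported in $Y\cup Z$. Every representative $\theta'$ of the same class with bounded weight satisfies
\[
w\big(\supp\theta'\setminus(Y\cup Z)\big)\le3\big(w(\theta')-\|\theta\|\big).
\]
\item If $\alpha,\beta$ are supported in closed sets $Y,Z$ respectively, then
\[
\|\alpha+\beta\|\ge\|\alpha\|+\|\beta\|-2w(Y\cap Z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:base}(3), in a vertex set of density at most $1/100$, the average vertex sends at most $1/20$ of its core edges into the set.

(1) Add stars one at a time. Each new centre has at least $1/8$ of its core edges in $T$ or going to earlier centres. By the preceding remark, $T$ accounts for an absolute proportion of the core edges at the centres.

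(2) Lemma~\ref{lem:cheeger} on the core gives the bound on $\supp\phi$ in terms of $w(\delta\phi+c)$. Hence $c$ has bounded weight, and so it vanishes.

(3) Write $\theta'=\theta+\delta\phi$ as in (2). Let $U$ be the set of vertices in $\supp\phi$ whose star lies neither in $Y$ nor in $Z$. Each of them has fewer than $1/4$ of its core edges in $Y\cup Z$. If $U\ne\emptyset$, then some $v\in U$ sends at most $1/20$ of its core edges into $U$. So on at least $7/10$ of the core edges at $v$, the cochain $\theta$ vanishes and $\phi$ vanishes at the other endpoint. The core carries $100/102$ of the weight of a star. Hence resetting $\phi(v)$ to zero lowers $w(\theta')$ by at least a third of the weight of the star. Repeating this until $U$ is empty gives (3).

(4) The proof of (3) shows that a minimal representative has the form $(\alpha+\delta\phi_1)+(\beta+\delta\phi_2)$, with the two brackets supported in $Y$ and $Z$.
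\end{proof}

By (3), all minimal representatives of a class $\theta$ of bounded norm have supports with the same closure. We denote it by $Y(\theta)$. By (2) and Maschke's theorem, no non-zero class of bounded norm is $\Pi$-invariant. Hence the orbit of such a class has at least $(q-1)/2$ elements.

\subsection{The cover}
Define
\[
\widetilde\X:=\Big\{(x,z)\in\Omega\times C_1:\ \partial z=\sum_{\text{walkers}}[u_j],\ \ z\perp N\Big\}.
\]
The boundary equation is solvable because $p$ divides the number of walkers on each board. Subtracting from a solution its $\Pi$-average makes it orthogonal to $N$. So the fibres of $\widetilde\X\to\Omega$ are cosets of $\Lambda$.

A generator $s$ acts on $\widetilde\X$ by moving $x$ and adding to $z$ the $2M$ edges crossed by the walkers. Thus $\widetilde\X$ is a graph of valency $2|S|$, on which $\Lambda\rtimes\Pi$ acts freely.

Call $x$ \emph{generic} if the $x_j$ are pairwise at distance greater than $3\ell M$ with respect to the conjugated generators, and likewise the $y_j$. For large $q$, a proportion $1-o(1)$ of $\Omega$ is generic. Write $|z|$ for the number of edges in the support of a chain $z$.

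\begin{lem}\label{lem:thin}
Let $(x,z),(x',z')\in\widetilde\X$ with $x,x'$ generic and $|z'-z|\le\ell M$. Then $(x',z')=(x,z)\gamma$ for a word $\gamma\in F$ with $|z'-z|=2M|\gamma|$.
\end{lem}

\begin{proof}
The support of $z'-z$ is a forest. Each component contains at most one walker of $x$ and at most one walker of $x'$. Hence $z'-z$ is a sum of disjoint paths, possibly trivial, from $u_j$ to $u'_{\sigma_p(j)}$. Here $\sigma_5$ and $\sigma_7$ are permutations preserving each rectangle.

Comparing $y$-coordinates gives $\sigma_5=\sigma_7$, and comparing $x$-coordinates gives $\sigma_5(j+1)=\sigma_7(j)+1$. A translation preserving each rectangle is trivial, so both permutations are the identity.

Now read the paths as words in the types, and use Lemma~\ref{lem:base}(1). The coordinate $y_j$ shows that the two walkers with index $j$ follow the same word $\gamma_j$. The coordinate $x_{j+1}$ shows that $\gamma_{j+1}$ is obtained from $\gamma_j$ by replacing each non-core letter $(s,a)$ with $(s,a+1)$. Hence such a letter in $\gamma_j$ has the form $(s,j^{(k)}+t)$ with $t$ independent of $j$. It is a type of the board of $j$, so translation by $t$ preserves the two intervals, and $t=0$. Thus all walkers follow one word of $F$.
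\end{proof}

Let $\Delta=1-P$, where $P$ is the lazy simple random walk. The deck group gives a $\Delta$-invariant decomposition
\[
L^2(\widetilde\X)=\bigoplus_{\theta\in\M}L_\theta,\qquad L_\theta:=\{\psi(x)\chi_\theta(z):\psi\in L^2(\Omega)\}.
\]
Let $E(\theta)$ be the least eigenvalue of $\Delta$ on $L_\theta$.

\begin{prop}\label{prop:energy}
We have $E(\theta)\le C\|\theta\|$. Moreover, there is an absolute $\delta_0>0$ such that whenever $E(\theta)\le\delta_0$:
\begin{enumerate}
\item $\|\theta\|\le CE(\theta)\le1$;
\item $E(\theta)$ is simple, and is the only eigenvalue of $\Delta|_{L_\theta}$ in $[0,\delta_0]$;
\item the corresponding unit eigenvectors are uniformly square-integrable.
\end{enumerate}
In particular, $\widetilde\X$ is connected.
\end{prop}

\begin{proof}
For the first bound, use the test function $\chi_\theta$ for a minimal representative.

Let $\psi\in L_\theta$ be a unit vector of small energy $\varepsilon$. The gap of $\Omega$ shows that $|\psi|$ is within $C\sqrt\varepsilon$ of $1$. So the phase of $\psi$ has energy at most $C\varepsilon$. The ratio of two such phases is almost invariant on $\Omega$, hence almost constant. This proves (2).

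A unit eigenvector satisfies $|\psi|\le(1-\delta_0)^{-k}P^k|\psi|$ for every $k$. If $\delta_0$ is small compared with the gap of $\Omega$, the right side is a constant plus a function whose $L^2$-norm is exponentially small in $k$. This proves (3).

For (1), put $\varepsilon=E(\theta)$. Taking the $21$st and $15$th powers of the phase, we may treat the two primes separately. The $p$-th power of the phase is then almost constant. Rounding gives $\phi\colon\Pi^M\to\FF_p$ such that, for each $s\in S$,
\[
\phi(xs)-\phi(x)+\sum_j\theta(u_j,s)=0
\]
outside measure $C\varepsilon$. Here $\theta(u_j,s)$ is the value of $\theta$ on the edge crossed by walker $j$.

Let $g,h\in\Pi^M$ be supported on complementary sets of coordinates. The function
\[
\phi(ghx)-\phi(gx)-\phi(hx)+\phi(x)
\]
is almost invariant, so it equals a constant $c(g,h)$ outside measure $C\varepsilon$. As in Lemma~\ref{lem:cheeger}, $c(\cdot,h)$ is a homomorphism, hence zero. Averaging over $g,h$, we see that $e^{2\pi i\phi/p}$ satisfies the hypothesis of Proposition~\ref{prop:tools}(2). So it is within $C\sqrt\varepsilon$ of a product $\prod_j\psi_j(u_j)$, and we may take $|\psi_j|=1$.

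It follows that $\prod_j|\EE\psi_j^p|\ge1-C\varepsilon$. Thus each $\psi_j$ can be rounded to a constant multiple of some $e^{2\pi i\phi_j/p}$, with squared errors summing to at most $C\varepsilon$. Therefore $\phi-\sum_j\phi_j(u_j)$ is constant outside measure $C\varepsilon$.

Consequently the sum of independent variables $\sum_j(\theta+\delta\phi_j)(u_j,s)$ vanishes with probability at least $1-C\varepsilon$. So the $j$-th term is constant outside measure $\varepsilon_j$ for all $s$, where $\sum_j\varepsilon_j\le C\varepsilon$. Two walkers $j,j'$ on the same board share the core. By Lemma~\ref{lem:cheeger}, $\phi_j-\phi_{j'}$ is constant outside measure $C(\varepsilon_j+\varepsilon_{j'})$. On each board, use the $\phi_j$ with the least $\varepsilon_j$. This shows that $\|\theta-c\|\le C\varepsilon$ for a constant cochain $c$.

Finally, the increments of $\phi$, corrected by the chosen $\phi_j$, agree outside measure $C\varepsilon$ with minus the sums of $c$ over the walkers. By Lemma~\ref{lem:cheeger} on $\Omega$ these sums vanish. Thus $c\in N$.
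\end{proof}

\section{A random quotient}\label{sec:quotient}

For $p\in\{5,7\}$, let $\fa_0$ be the augmentation ideal of $\FF_p\Pi$. Choose $c_1,\dots,c_m\in\Lambda_p$ uniformly and independently, and put $\C_p:=\sum_i\fa_0c_i$. Define
\[
\C:=\C_5\oplus\C_7,\qquad A:=\C^\perp\le\M,\qquad\X:=\widetilde\X/(\C\rtimes\Pi).
\]
We call the elements of $A$ \emph{codewords}. Note that $\M/A$ has no non-zero $\Pi$-invariant element.

For a given prime, let $\Ord$ be the set of the $2n$ types with $k=101$. There are $O(\ell)$ other types. We also need a crude count of modules. Fix $s$ and let $\rho\ge(q-1)/2$. A module of dimension $\rho$ with $s$ generators has at most $s+2\rho/(q-1)$ simple summands. So for large $q$ there are at most $2^\rho$ such $\FF_p\Pi$-modules, up to isomorphism.

\subsection{Sparse codewords}

\begin{prop}\label{prop:weights}
For every fixed $s$, the following holds with probability $1-o(1)$. If $s$ linearly independent elements of $A_p$ have representatives supported in $T$, then $w(T)\ge\kappa_0s$.
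\end{prop}

\begin{proof}
Call a subspace $W_0\le\M_p$ \emph{light} if it has a linear lift to $C^1$ whose joint support has weight less than $\kappa_0\dim W_0$. It suffices to show, for each $s$, that $A_p$ is unlikely to contain a minimal light subspace $W_0$ of dimension $s$.

Take a lift of $W_0$ of least weight. Let $T$ be its support, and $T_U$ the support of its restriction to a subspace $U$. Minimality gives
\begin{equation}\label{eq:minimal}
w(T\setminus T_U)\le\kappa_0\codim U\qquad(U\le W_0).
\end{equation}
Let $W$ be the module generated by $W_0$, and $\rho:=\dim W$. Then $\rho\ge(q-1)/2$, and
\[
\PP(W_0\le A_p)=p^{-m\dim\fa_0W}\le p^{-m(\rho-s)}.
\]
We will show that there are at most $e^{0.8m\rho}$ possible $W_0$ for each $\rho$. Since $\log p>1.6$, this finishes the proof.

Choose an equivariant lift $\psi\colon W\to C^1$. It has the form $\psi(v)(g,o)=\nu_o(g^{-1}v)$, where $(g,o)$ is the edge of type $o$ starting at $g$, and $\nu_o\in W^*$. Using a basis of $W_0$, we regard $\psi|_{W_0}$ as an $\FF_p^s$-valued cochain. The lift of least weight is $\psi|_{W_0}+\delta\phi+c$ with $c\in N^s$.

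First record the abstract module $W$ with the basis of $W_0$, the constant $c$, and the functionals $\nu_o$ for $o\notin\Ord$. There are $e^{o(m\rho)}$ possible records, since $m\ge\ell^2$.

For each record fix one subspace producing it. Let $\phi^*$ be its function $\phi$, and let $Y$ be the closure of its support. For any other subspace with this record, put $\Theta:=\psi|_{W_0}+\delta\phi^*+c$. On the core, $\Theta$ is supported in $Y$. The proofs of Lemma~\ref{lem:hull}(2) and (3) locate the function $\phi-\phi^*$ using only the core edges of $\Theta$. They show that $\Theta$ agrees with the lift of least weight outside $Y$.

It remains to record $\nu_o$ for $o\in\Ord$. Order $\Pi$, and set
\[
U_g:=\{v\in W_0:g^{-1}v\in\operatorname{span}(g'^{-1}W_0:g'<g)\}.
\]
Then $\sum_g\codim U_g=\rho$. Given $h\in\Pi$, we visit the vertices $gh$ in order. On reaching $gh$, the values $\Theta(v)(gh,o)$ for $v\in U_g$ are determined by earlier values. If $U_g\ne W_0$, we list the $o\in\Ord$ with $(gh,o)\in T\setminus(T_{U_g}\cup Y)$, and we give the value of $\Theta$ on each edge $(gh,o)\in T\cup Y$. These data determine $\psi$, hence $W_0$.

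For random $h$, the expected total length of the lists is at most $2\kappa_0\rho/\ell$ by \eqref{eq:minimal}. The expected number of values is $O_s(\rho)$. Choose $h$ for which both quantities are at most three times these bounds. The number of possible data is then at most
\[
|\Pi|\,e^{O_s(\rho)}(2n)^{6\kappa_0\rho/\ell}\le e^{0.7m\rho}.\qedhere
\]
\end{proof}

\subsection{The Hilbert space embedding}

\begin{prop}\label{prop:embedding}
With probability $1-o(1)$, there are a subset $X_\kappa\subseteq\X$ of density $1-o(1)$ and a map $f$ from $X_\kappa$ to a Hilbert space such that
\[
\min\{d(a,b),1/\kappa\}\le\|f(a)-f(b)\|^2\le25\,d(a,b)\qquad(a,b\in X_\kappa).
\]
Moreover, the balls of radius $2/\kappa$ in $\X$ about points of $X_\kappa$ are trees.
\end{prop}

\begin{proof}
Put $\beta:=\kappa/M$. Form a random cochain $\theta$ by giving each edge, independently with probability $\beta$, a uniformly random value, and the value zero otherwise. For each prime, condition on having at least $\beta n|\Pi|$ non-zero values on the types in $\Ord$. This event has probability $1-o(1)$. The kernel
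\[
\kk(z,z'):=|\EE\chi_\theta(z-z')|^2=(1-\beta)^{2|z-z'|}+o(1)
\]
is positive definite and $\Lambda\rtimes\Pi$-invariant.

Let $\fa\le\fa_0$ be a right ideal of dimension $\rho>0$. We claim that
\begin{equation}\label{eq:collision}
\PP(\theta-\theta'\perp\fa\Lambda_p)\le2|\Pi|\,e^{-10m\rho},
\end{equation}
where $\theta'$ is an independent copy of $\theta$.

The projection $\Lambda_p\to(\FF_p\Pi)^{\Ord}$ has image containing $\fa_0^\Ord$: fill in the boundary using the core, and subtract the $\Pi$-average. So $\fa\Lambda_p$ projects onto $\fa^\Ord$. Choose $J\subseteq\Pi$ such that restriction $\fa\to\FF_p^J$ is bijective. Every $Jh$ has the same property. Hence the values of $\theta$ on $Jh\times\Ord$ are determined by its other values and its restriction to $\fa\Lambda_p$. For some $h$, at least $\beta n\rho=\kappa\rho/\ell$ of these values are non-zero. Since $\beta^{\kappa\rho/\ell}\le e^{-10m\rho}$, a union bound over $h$ proves \eqref{eq:collision}.

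Now let $(x,z)$ be uniform in $\widetilde\X$. We show that
\begin{equation}\label{eq:riesz}
\sum_{1\ne g\in\C\rtimes\Pi}\kk(z,gz)
\end{equation}
has expectation $o(1)$. For $g\in\C$ the kernel factors over the primes, so we consider one prime. For $0\neq(a_i)\in\fa_0^m$, the element $\sum a_ic_i$ is uniform in $\fa\Lambda_p$, where $\fa$ is the right ideal generated by the $a_i$. At most $p^{(m+2)\rho}$ tuples give an ideal of dimension $\rho$, and $\rho\ge(q-1)/2$. So \eqref{eq:collision} handles these terms. If $g$ has image $\pi\ne1$ in $\Pi$, average over $z$ and use \eqref{eq:collision} for $\fa=(1-\pi)\FF_p\Pi$. This ideal has dimension at least $|\Pi|/2$, and there are at most $|\Pi|\,35^{m|\Pi|}$ such terms.

Let $X_\kappa$ be the image of the set of points where $x$ is generic and \eqref{eq:riesz} is at most a suitable $o(1)$. For $a,b\in X_\kappa$ represented by chains $z,z'$, put
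\[
\bar\kk(a,b):=\sum_g\kk(gz,z')^3,\qquad\mu:=\max_g\kk(gz,z').
\]
The kernel $\bar\kk$ is positive definite. By \eqref{eq:riesz}, the Gram matrix of $\kk$ on the orbit of $z$ has norm $1+o(1)$. So $\sum_g\kk(gz,z')^2\le1+o(1)$, and
\[
\mu^3\le\bar\kk(a,b)\le(1+o(1))\mu .
\]
Lemma~\ref{lem:thin} gives $\mu=e^{-4\kappa d(a,b)}+o(1)$. Hence the map $f$ with Gram kernel $\bar\kk/\kappa$ has the required bounds.

Finally, suppose that a non-trivial word of length at most $5/\kappa$ fixes $a$. It acts freely on $\Omega$, so it sends $(x,z)$ to $g(x,z)$ with $g\ne1$. Then $\kk(z,gz)\ge e^{-20}-o(1)$, a contradiction.
\end{proof}

From now on we fix a choice of $\C$, for each $\ell$, such that Proposition~\ref{prop:embedding} holds and Proposition~\ref{prop:weights} holds eventually for every $s$. In particular, non-zero codewords have norm at least $\kappa_0$.

Say that a class is \emph{$\eta$-near} a set $T$ if it has a representative with weight at most $\eta$ outside $T$. Let $\Lst(T)$ be the set of codewords which are $\kappa_0/2$-near $T$. If $s$ of their $p$-parts are independent, then $\kappa_0s\le w(T)+\kappa_0s/2$. Therefore
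\begin{equation}\label{eq:list}
|\Lst(T)|\le35^{2w(T)/\kappa_0}\qquad\text{whenever }w(T)\text{ is bounded.}
\end{equation}

\section{Factorisation of codewords}\label{sec:factor}

``For most $\pi$'' will mean for all but a proportion $o(1)$ of $\pi\in\Pi$, uniformly in the other data.

\begin{lem}\label{lem:split}
For every $K$ and $\eta'>0$ there is $\eta>0$ with the following property. Let $Y,Z$ be closed sets of weight at most $K$. For most $\pi$, every codeword $\eta$-near $Y\cup\pi Z$ is the sum of a codeword $\eta'$-near $Y$ and a codeword $\eta'$-near $\pi Z$.
\end{lem}

\begin{proof}
We may work with one prime. Fix $s>4K/\kappa_0$, and take $s^2\eta$ sufficiently small compared with $\kappa_0$ and $\eta'$. Suppose that for each $\pi$ in a set $B$ of density bounded below there is a counterexample
\[
\theta_\pi=b_\pi+\pi c_\pi+r_\pi,
\]
where $b_\pi,c_\pi$ are supported in $Y,Z$, and $w(r_\pi)\le\eta$.

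Choose $g_1,\dots,g_s,h_1,\dots,h_s\in\Pi$ at random. By H\"older's inequality, all $\pi_{ij}:=g_i^{-1}h_j$ lie in $B$ with probability bounded below. In that case the $s^2$ codewords $g_i\theta_{\pi_{ij}}$ have joint support of weight at most $2sK+s^2\eta<\kappa_0s^2$. So they satisfy a non-trivial linear relation, with coefficients $a_{ij}$.

By \eqref{eq:spread}, with probability $1-o(1)$ each $g_iY$ meets the closure of the union of the other $2s-1$ translates in weight $o(1)$. Then Lemma~\ref{lem:hull}(4) gives
\[
\Big\|\sum_ja_{ij}b_{\pi_{ij}}\Big\|\le2s^2\eta\qquad\text{for every }i.
\]
Thus one fixed non-trivial relation of this kind holds for a proportion of $B^s$ which is bounded below. Fixing all variables but one, we find a subset of $B$, of density bounded below, on which the classes $b_\pi$ are within $4s^2\eta$ of each other. Repeat the argument on this subset for $c_\pi$, and rename the resulting set $B$.

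Fix $\pi_0\in B$ and put $c:=c_{\pi_0}$. The class $b_{\pi_0}+\pi c$ is within $O(s^2\eta)$ of $A$ for all $\pi\in B$. So the same is true of $\pi c-c$ for $\pi\in B^{-1}B$, and then for all $\pi\in\Pi$ by Proposition~\ref{prop:tools}(1). Let $e_\pi\in\M$ be the class of norm $O(s^2\eta)$ congruent to $\pi c-c$ modulo $A$. Since non-zero codewords have norm at least $\kappa_0$, it is unique, and $e_{\pi\pi'}=e_\pi+\pi e_{\pi'}$.

We claim that $e_\pi=\pi e-e$ for a class $e$ of norm $O(s^2\eta)$. Recall that a homogeneous group cocycle $\Phi$ with values in functions on $\Pi$ has, for each $h\in\Pi$, the primitive
\[
\Psi(g_1,\dots,g_k)(u):=\Phi(uh,g_1,\dots,g_k)(u).
\]
For some $h$, its average weight is at most that of $\Phi$. Take minimal representatives $\tilde e_\pi$. By Lemma~\ref{lem:hull}(2), their group coboundary is $\delta\phi_{\pi,\pi'}$, where the stars of $\supp\phi_{\pi,\pi'}$ have weight $O(s^2\eta)$. As $\delta$ is injective on functions of small support, $\phi$ is a $2$-cocycle. Let $\psi$ be a primitive as above. Then $\tilde e-\delta\psi$ is a $1$-cocycle in $C^1$ of average weight $O(s^2\eta)$, and a second primitive gives $e$.

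The class $c-e$ is invariant modulo $A$, so it lies in $A$. Then $\theta_{\pi_0}-\pi_0(c-e)$ and $\pi_0(c-e)$ split $\theta_{\pi_0}$ as required. This is a contradiction.
\end{proof}

Put $\epsilon:=\ell^{-1/2}$. We define \emph{atoms}, \emph{costs} $\tau(\theta)$ and multisets of atoms $\fac\theta$, going through the non-zero codewords in order of increasing norm. Let $\tau^\circ(\theta)\in(0,\infty]$ be the least total cost of a multiset of atoms of norm less than $\|\theta\|$ with sum $\theta$.
\begin{itemize}
\item If $\tau^\circ(\theta)\le\|\theta\|-\epsilon$ and the minimiser is unique, let $\fac\theta$ be the minimiser, and put $\tau(\theta):=\tau^\circ(\theta)$.
\item Otherwise, declare $\theta$ an atom. Put $\fac\theta:=\{\theta\}$ and $\tau(\theta):=\min\{\tau^\circ(\theta),\|\theta\|\}-\epsilon$.
\end{itemize}
Set $\fac0:=\emptyset$. The construction commutes with $\Pi$ and with $\theta\mapsto-\theta$. By induction,
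\begin{equation}\label{eq:cost}
(1-2\epsilon/\kappa_0)\|\theta\|+\epsilon\le\tau(\theta)\le\|\theta\|-\epsilon .
\end{equation}
It follows that, for $\theta$ of bounded norm, $\fac\theta$ is the unique cheapest multiset of atoms with sum $\theta$. It has bounded size, and the norms of its members add up to $\|\theta\|+o(1)$. Each sub-multiset is the factorisation of its own sum. In particular, $\fac\theta$ contains no two equal or opposite atoms.

\begin{prop}\label{prop:fac}
If $\alpha,\beta$ are codewords of bounded norm, then for most $\pi$,
\[
\fac(\alpha+\pi\beta)=\fac\alpha\sqcup\fac\pi\beta .
\]
\end{prop}

\begin{proof}
We use induction on a bound $K$ for $\|\alpha\|+\|\beta\|$, in steps of $\kappa_0/2$. We may assume that $\alpha,\beta\ne0$. Put $Y:=Y(\alpha)$, $Z:=Y(\beta)$ and $\theta:=\alpha+\pi\beta$. By \eqref{eq:spread} and Lemma~\ref{lem:hull}(4), for most $\pi$ we have $\|\theta\|\ge\|\alpha\|+\|\beta\|-\epsilon$. So the proposed factorisation has cost at most $\|\theta\|-\epsilon$. It remains to show that it is the only minimiser for $\tau^\circ(\theta)$.

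Let $\{\gamma_i\}$ be a minimiser. Then $\sum\|\gamma_i\|\le\|\theta\|+o(1)$ by \eqref{eq:cost}. So minimal representatives of the $\gamma_i$ overlap in weight $o(1)$, and their sum is minimal up to $o(1)$. By Lemma~\ref{lem:hull}(3), each $\gamma_i$ is $o(1)$-near $Y\cup\pi Z$.

For most $\pi$, Lemma~\ref{lem:split} gives $\gamma_i=\alpha_i+\pi\beta_i$, with codewords $\alpha_i,\beta_i$ which are $o(1)$-near $Y,Z$. By Lemma~\ref{lem:hull}(4),
\[
\|\alpha_i\|+\|\beta_i\|\le\|\gamma_i\|+o(1)\le K-\kappa_0/2 .
\]
By \eqref{eq:list} there are boundedly many possible pairs $(\alpha_i,\beta_i)$. So for most $\pi$ the induction hypothesis applies to all of them. Since $\gamma_i$ is an atom, one of $\alpha_i,\beta_i$ is zero.

The codeword $\alpha-\sum\alpha_i$ is $o(1)$-near both $Y$ and $\pi Z$, so it vanishes by Lemma~\ref{lem:hull}(4). Thus $\{\gamma_i\}$ is the union of a factorisation of $\alpha$ and one of $\pi\beta$. Both must be the cheapest ones.
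\end{proof}

\section{An invariance principle}\label{sec:invariance}

Consider the free abelian group with generators $[\alpha]$, for atoms $\alpha$, and relations $[-\alpha]=-[\alpha]$. Let $\TT$ be its dual torus, and define
\[
\bb(\theta):=\sum_{\alpha\in\fac\theta}[\alpha].
\]
A \emph{triangle} is a triple of codewords with $\theta_1+\theta_2+\theta_3=0$. It is \emph{regular} if $\bb(\theta_1)+\bb(\theta_2)+\bb(\theta_3)=0$.

\subsection{Almost all triangles are regular}

\begin{prop}\label{prop:triangles}
Let $f_1,f_2,f_3\ge0$ be $\Pi$-invariant unit vectors in $\ell^2(A)$, supported on codewords of bounded norm. Then
\[
\sum_{\text{\rm irregular triangles}}f_1(\theta_1)f_2(\theta_2)f_3(\theta_3)=o(1).
\]
\end{prop}

\begin{proof}
Suppose that the sum is bounded below along a subsequence. Normalise its terms to get a $\Pi$-invariant probability measure $\mu$ on irregular triangles. Call a law \emph{admissible} if it has bounded density with respect to $\mu$. Since $-\EE\log f_i(\theta_i)^2\ge\ent(\theta_i)$, every admissible law satisfies
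\begin{equation}\label{eq:tight}
\ent(\theta_1)+\ent(\theta_2)+\ent(\theta_3)\le2\ent(\theta_1,\theta_2,\theta_3)+O(1).
\end{equation}

Write $\theta:=\theta_2$, $Y:=Y(\theta_1)$ and $Z:=Y(\theta_3)$. Inside $\ent$ and $\mi$, the letters $Y,Z$ will stand for $\theta_1,\theta_3$. Any two terms determine a triangle, so \eqref{eq:tight} says that
\begin{equation}\label{eq:D}
\mathcal D(Y,Z):=\mi(\theta;Y)+\mi(\theta;Z)-\ent(\theta)\le O(1).
\end{equation}
For arbitrary random variables we have the identity
\begin{equation}\label{eq:identity}
\mathcal D(Y,Z)=\mi(Y;Z)-\mi(Y;Z\mid\theta)-\ent(\theta\mid Y,Z).
\end{equation}

Let $T$ be the support of a fixed minimal representative of $\theta$. By Lemma~\ref{lem:hull}(3), $T\subseteq Y\cup Z$. Put $b:=T\cap Y$. Let $K$ bound the weights of the sets $Y(\theta_i)$. Fix $\eta'$ small compared with $\kappa_0$. Fix $\eta<\eta'$ such that Lemma~\ref{lem:split} holds with $4\eta$ and $\eta'$, and fix an integer $j\ge2K^2/\eta^2$.

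\medskip\noindent\emph{Step 1: regularising $b$.}
For each $\theta$, we restrict to an event of conditional probability bounded below, and find $V\subseteq T$, such that:
\begin{enumerate}
\item[(i)] any two values of $b$ differ on $T\setminus V$ in weight at most $\eta$;
\item[(ii)] with probability at least $1/2$, $j$ independent samples of $b$ cut $V$ into cells of weight at most $\eta$.
\end{enumerate}
Start with $V=T$. If (ii) fails, then with probability at least $1/2$ some final cell has weight greater than $\eta$. At one of the $j$ steps producing this cell, at most $K/j$ of weight was lost. Fix this step, the earlier samples, the cell and the side. We obtain a set $V'\subseteq V$ with $w(V')>\eta$, and an event of probability bounded below on which $b$ always contains $V'$, or always misses $V'$, up to weight $K/j$. Restrict to this event and remove $V'$ from $V$.

After at most $K/\eta$ rounds, (i) and (ii) hold. We keep the marginal law of $\theta$ unchanged. The new law is admissible.

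\medskip\noindent\emph{Step 2: $w(V)\le3\eta$ with probability $1-o(1)$.}
Sample $\theta$, and then $j$ triangles with middle term $\theta$, independently but conditioned on the event in (ii). Each has an admissible law, and any two have mutual information at most $\log2$ given $\theta$. Denote their sets by $Y_i,Z_i,b_i$. Let $V_\omega$, for $\omega\in\{0,1\}^j$, be the cells of $V$, where $\omega_i=1$ means inside $b_i$. Let $\Sigma$ be the set of non-constant $\omega$.

Take independent Poisson processes $\mathcal P_1,\mathcal P_2,\dots$ of intensity $w$ on the edge set, and run the following process. At the start of round $t$, for $\omega\in\Sigma$, let $W_\omega$ be the set of edges which lie in $V_\omega$ with conditional probability at least $1/L$. Here we condition on $\mathcal P_1,\dots,\mathcal P_{t-1}$, on their intersections with $V_\omega$, and on round $t$ being reached. The constant $L$ will be chosen below. Note that $w(W_\omega)\le LK$. If
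\[
w(V_\omega\setminus W_\omega)\le2^{-j}\eta\qquad\text{for all }\omega\in\Sigma,
\]
we stop. Otherwise we reveal the sets $\mathcal P_t\cap V_\omega$ and continue.

Let $\sigma$ be the number of revealing rounds. It has finite expectation, since revealed edges join $W_\omega$. Let $J_\omega$ consist of $\sigma$ and the revealed subsets of $V_\omega$, and put $J:=(J_\omega)_{\omega\in\Sigma}$. For the rest of this step, all entropies are conditional on the Poisson processes. For $\Sigma'\subseteq\Sigma$, write $h(\Sigma'):=\ent((J_\omega)_{\omega\in\Sigma'})$.

In each revealing round, with probability at least $c:=1-\exp(-2^{-j}\eta)$, some $\mathcal P_t\cap V_\omega$ contains an edge outside $W_\omega$. Such an outcome has conditional probability less than $1/L$. In the first round it even has probability $O(1/\ell)$, because $V_\omega\subseteq Y(\theta)$ and the law of $\theta$ is invariant. Hence
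\begin{equation}\label{eq:lower}
\sum_{\omega\in\Sigma}\ent(J_\omega)\ge c\,\EE\sigma\log L
\quad\text{and}\quad
\sum_{\omega\in\Sigma}\ent(J_\omega)\ge c\,\PP(\sigma\ge1)(\log\ell-O(1)).
\end{equation}

Write $\lesssim$ for inequality up to $C_1\EE\sigma+C_2$, where $C_1,C_2$ are bounded and $C_1$ does not depend on $L$. We use two facts.

(a) If a variable $U$ determines a set of weight at most $K$ containing $V_\omega$, and $U$ is independent of the Poisson processes, then $\ent(J_\omega\mid U)\lesssim0$. Indeed, it suffices to give $\sigma$ and one bit for each Poisson point falling in that set in the first $\sigma$ rounds. This applies to $U=\theta$, to $U=Y_i$ if $\omega_i=1$, and to $U=Z_i$ if $\omega_i=0$.

(b) Put $\Sigma_{ik}:=\{\omega:\omega_i=1,\ \omega_k=0\}$ for $i\ne k$, and let $\omega^0\in\Sigma_{ki}$. Then $\theta$ is $3\eta$-near the union of $Y_i$, $Z_k$ and the final sets $W_\omega$ for $\omega\in\Sigma_{ki}\setminus\{\omega^0\}$. By \eqref{eq:list}, it has bounded entropy given $Y_i$, $Z_k$ and these $J_\omega$.

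Observe that, by \eqref{eq:D},
\begin{equation}\label{eq:swap}
\mathcal D(Y_i,Z_k)+\mathcal D(Y_k,Z_i)=\mathcal D(Y_i,Z_i)+\mathcal D(Y_k,Z_k)\lesssim0 .
\end{equation}
By \eqref{eq:identity}, (a) and (b), we have
\[
\mathcal D(Y_i,Z_k)\gtrsim h(\Sigma_{ik})-h(\Sigma_{ki}\setminus\{\omega^0\}),\qquad
\mathcal D(Y_k,Z_i)\gtrsim h(\Sigma_{ki})-h(\Sigma_{ik}).
\]
Adding these gives
\begin{equation}\label{eq:redundant}
h(\Sigma_{ki})\lesssim h(\Sigma_{ki}\setminus\{\omega^0\}).
\end{equation}

Next we use $\ent(J\mid\theta)\lesssim0$ and the chain rule, and apply \eqref{eq:identity} conditionally on $J$. By (b) and then (a), this gives
\begin{align*}
\mathcal D(Y_i,Z_k)&\gtrsim\mi(J;Y_i)+\mi(J;Z_k)-\ent(J)\\
&\gtrsim h(\{\omega_i=1\})+h(\{\omega_k=0\})-h(\Sigma).
\end{align*}
By \eqref{eq:swap}, for every $i$ the families $(J_\omega)_{\omega_i=1}$ and $(J_\omega)_{\omega_i=0}$ have mutual information $\lesssim0$. The same then holds for their subfamilies. Splitting along $i=1,\dots,j$ in turn, we get
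\[
h(\Sigma')\gtrsim\sum_{\omega\in\Sigma'}\ent(J_\omega)\qquad\text{for all }\Sigma'\subseteq\Sigma .
\]
Together with \eqref{eq:redundant}, this shows that $\ent(J_{\omega^0})\lesssim0$ for every $\omega^0\in\Sigma$.

Now choose $L$ large. The first inequality in \eqref{eq:lower} shows that $\EE\sigma$ is bounded, and hence so is $\sum\ent(J_\omega)$. The second then gives $\PP(\sigma\ge1)=o(1)$. In the first round the sets $W_\omega$ are empty. So $\sigma=0$ implies $w(V)\le3\eta$.

\medskip\noindent\emph{Step 3: the triangle is regular.}
We use the following principle. Suppose that two random codewords have bounded mutual information, and that their laws are dominated by invariant measures of bounded mass. If a property holds for $(\alpha,\pi\beta)$ for most $\pi$, uniformly in $\alpha,\beta$, then it holds for the random pair with probability $1-o(1)$. Indeed, its failure has probability $o(1)$ under the product of the marginals.

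Restrict to those $\theta$ with $w(V)\le3\eta$. Take two triangles, independent given $\theta$, with sets $Y,Z$ and $Y',Z'$. Then $w(T\setminus(Y\cup Z'))\le4\eta$. By \eqref{eq:list}, \eqref{eq:D} and \eqref{eq:identity}, $\mi(Y;Z')$ is bounded. The principle, \eqref{eq:spread} and Lemma~\ref{lem:split} show that, with probability $1-o(1)$,
\[
w(Y\cap Z')=o(1)\qquad\text{and}\qquad\theta=\beta+\gamma,
\]
where $\beta,\gamma$ are codewords $\eta'$-near $Y,Z'$ respectively.

The class $\theta|_b-\beta=\gamma-\theta|_{T\setminus b}$ is $O(\eta')$-near both $Y$ and $Z'$. So it has norm $O(\eta')$ by Lemma~\ref{lem:hull}(4). Consequently
\[
\beta\in\Lst(Y(\theta_1))\cap\Lst(Y(\theta_2))\qquad\text{and}\qquad\gamma\in\Lst(Y(\theta_3)).
\]
Restrict to the triangles admitting such a decomposition, choose one for each, and put $\alpha:=\theta_1+\beta$. Then
\[
(\theta_1,\theta_2,\theta_3)=(\alpha-\beta,\ \beta+\gamma,\ -\gamma-\alpha).
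\]
By \eqref{eq:list}, each $\theta_i$ determines its two summands up to boundedly many choices. So \eqref{eq:tight} gives
\[
\ent(\alpha,\beta)+\ent(\beta,\gamma)+\ent(\gamma,\alpha)-2\ent(\alpha,\beta,\gamma)\le O(1).
\]
The left side equals $\mi(\alpha;\beta\mid\gamma)+\mi(\alpha,\beta;\gamma)$ and is symmetric. Thus each pair among $\alpha,\beta,\gamma$ has bounded mutual information. Their laws are dominated by invariant measures of bounded mass, since the lists are equivariant and of bounded size.

By the principle and Proposition~\ref{prop:fac}, with probability $1-o(1)$ the map $\bb$ is additive on all three sums. The triangle is then regular, a contradiction.
\end{proof}

\subsection{Distributions of tame functions}
Call a function $f=\sum_{\theta\in A}\hat f(\theta)\chi_\theta$ on $\widehat A$ \emph{tame} if $\hat f$ is supported on codewords of bounded norm, and $|\hat f|$ is dominated by a $\Pi$-invariant function of bounded $\ell^2$-norm. We allow values in a Hilbert space. Write $\tilde f$ for the function on $\TT$ obtained by replacing each $\chi_\theta$ with the character $\bb(\theta)$.

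The map $f\mapsto\tilde f$ is isometric, and $\tilde f$ is multilinear of bounded degree. Its influences are $o(1)$, because every atom has a large $\Pi$-orbit.

\begin{thm}\label{thm:invariance}
Let $\xi,\xi'$ be tame, with values in a Hilbert space. Then $\|\xi\|_4$ is bounded, and
\[
\int_{\widehat A}|\xi|\,|\xi'|=\int_\TT|\tilde\xi|\,|\tilde\xi'|+o(1).
\]
\end{thm}

\begin{proof}
Let $f,g$ be scalar tame functions. Split the expansion of $fg$ according to whether $\bb(\theta+\theta')=\bb(\theta)+\bb(\theta')$. By Proposition~\ref{prop:triangles} and duality, the irregular part has $L^2$-norm $o(1)$, even after the coefficients are replaced with their invariant majorants. The same then holds for the irregular part of $\tilde f\tilde g$, since terms with equal frequency on $\TT$ have equal frequency on $\widehat A$. The regular parts correspond to each other, and their majorants are bounded by Proposition~\ref{prop:tools}(3). So $fg$ is tame, and
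\begin{equation}\label{eq:product}
\|\widetilde{fg}-\tilde f\tilde g\|_2=o(1).
\end{equation}
All $L^r$-norms on $\TT$ are bounded, so the same holds in $L^r$ for $r<\infty$. Hence scalar tame functions have asymptotically the same joint moments on $\widehat A$ and on $\TT$.

The same argument shows that $|\xi|^2$ is tame, and that its transform is within $o(1)$ of $|\tilde\xi|^2$. This gives the $L^4$-bound. It remains to pass from joint moments to joint laws.

Take limits along an ultrafilter, and work on the ultraproducts of the two probability spaces. Let $\mathcal A_k$ be the $L^2$-completion of the scalar tame functions which are homogeneous of degree $k$ on $\TT$. All $L^r$-norms are equivalent on $\mathcal A_k$. So its elements define random variables on both spaces, with the same joint moments.

Let $k\ge1$, and let $f\in\mathcal A_k$ be orthogonal to all products $\mathcal A_i\mathcal A_{k-i}$ with $0<i<k$. Take a tame $f'$ within $\varepsilon$ of $f$, and suppose that one of its flattenings has limiting norm $\lambda>0$. Its top singular vectors are dominated by the norms of the rows and columns, divided by the singular value. Since subsets of factorisations are factorisations, they define tame unit vectors $u,v$ with $\langle f',uv\rangle=\lambda$. Hence $\lambda=O_k(\varepsilon)$. By Proposition~\ref{prop:tools}(3), the real and imaginary parts of $f$ are Gaussian.

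By \eqref{eq:product}, a product in $\mathcal A_i\mathcal A_{k-i}$ differs from its projection to $\mathcal A_k$ by terms of lower degree. By induction on $k$, every tame function is therefore an $L^2$-limit of polynomials in such Gaussian elements. The joint law of finitely many variables with Gaussian marginals is determined by its moments. So the joint laws on the two spaces agree. Applying this to $|\xi|^2$ and $|\xi'|^2$ finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{The Dirac operator}
Let $\K$ be the real span of the $[\alpha]$, where distinct pairs $\pm\alpha$ are orthogonal and $|[\alpha]|^2=\|\alpha\|$. Then
\begin{equation}\label{eq:symbol}
\|\theta\|\le|\bb(\theta)|^2\le2\|\theta\|\qquad\text{for }\|\theta\|\le1 .
\end{equation}
Let $\mathcal S$ be the exterior algebra of $\K\otimes\mathbb C$, with its parity grading $\varsigma$. For $v\in\K$, let $c(v)$ be the sum of exterior multiplication by $v$ and its adjoint, so that $c(v)^2=|v|^2$.

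Let $\mathcal E$ be the Hilbert space of $\Pi$-equivariant functions $\widetilde\X/\C\to\mathcal S$. Choosing orbit representatives identifies $\mathcal E$ with $\ell^2(\X;\mathcal S)$, on which $\Delta$ has propagation at most $1$. Each $\xi\in\mathcal E$ has a decomposition $\xi=\sum_{\theta\in A}\xi_\theta$ with $\xi_\theta\in L_\theta\otimes\mathcal S$. Define
\[
D\xi:=\sum_\theta c(\bb(\theta))\xi_\theta,\qquad\sP\xi:=\sum_\theta\sP_\theta\xi_\theta,\qquad Q:=1_{[0,\delta_0]}(\Delta).
\]
Here $\sP_\theta$ is the projection onto the exterior algebra generated by $\{[\alpha]:\alpha\in\fac\theta\}$. These operators commute with each other and with $\Delta$. The operator $D$ is odd, and the others are even. By Proposition~\ref{prop:energy}, only codewords with $\|\theta\|\le1$ occur in the range of $Q$, so $\|DQ\|\le2$.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item If $U\subseteq\X$ has density $o(1)$, then $\|1_UQ\|=o(1)$.
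\item Fix $\varepsilon\in(0,1/2)$. Let $\xi,\xi'$ lie in the unit ball of $Q\mathcal E$, with $\int|\xi||\xi'|\le\varepsilon$. Then
\[
|\langle\xi,D\xi'\rangle|+|\langle\xi,\sP\xi'\rangle|\le\frac{C}{\log(1/\varepsilon)}+o(1),
\]
where $C$ is absolute.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ lie in the unit ball of $Q\mathcal E$. The function $|\xi_\theta|$ depends only on the base point in $\Omega$. Replace $\xi_\theta$ by zero where $|\xi_\theta|>R\|\xi_\theta\|_2$. By Proposition~\ref{prop:energy}(3), this changes $\xi$ by at most $\varepsilon$ if $R=R(\varepsilon)$ is large. The function $\theta\mapsto\|\xi_\theta\|_2$ is $\Pi$-invariant. So the truncated function is tame on each fibre of $\widetilde\X/\C\to\Omega$, uniformly in the fibre, once we choose an origin to identify the fibre with $\widehat A$. Thus (1) follows from the $L^4$-bound in Theorem~\ref{thm:invariance}.

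For (2), truncate both vectors and transfer them fibrewise to $\Omega\times\TT$, keeping their names. This changes the two inner products by $O(\varepsilon)$. By Theorem~\ref{thm:invariance}, we have $\int|\xi||\xi'|\le3\varepsilon+o(1)$.

On $\TT$, the operator $D$ is a Dirac operator with constant coefficients. Hence $|[D,g]|=|\nabla g|$ pointwise for real functions $g$. Moreover, $\|\nabla\xi\|_2=\|D\xi\|_2\le2$, and likewise for $\xi'$.

The operator $\sP$ is diagonal in the monomial basis of $\mathcal S$. On the component indexed by a set $I$ of variables, it acts as $\sP_I:=\prod_{a\in I}(1-E_a)$. Only sets $I$ of bounded size contribute, and we put $\sP_I=0$ for the others.

Set $r:=(|\xi|^2+\varepsilon^2)^{1/2}$, $r':=(|\xi'|^2+\varepsilon^2)^{1/2}$ and $L:=\frac12\log(1/\varepsilon)$. Let $g$ be the function $\frac12+\frac1{2L}\log(r'/r)$, truncated to $[0,1]$. Then
\[
\|g\xi\|_2^2+\|(1-g)\xi'\|_2^2\le2e^L\int rr'\le C\sqrt\varepsilon+o(1).
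\]
For $B\in\{D,\sP\}$ we have
\[
\langle\xi,B\xi'\rangle=\langle B\xi,(1-g)\xi'\rangle+\langle g\xi,B\xi'\rangle+\langle\xi,[B,g]\xi'\rangle .
\]
The first two terms are $O(\varepsilon^{1/4})+o(1)$. For $B=D$, the last term is at most
\[
\int|\xi||\xi'||\nabla g|\le\frac1{2L}\int\big(|\xi'||\nabla\xi|+|\xi||\nabla\xi'|\big)\le\frac2L .
\]

For $B=\sP$, we work on one fibre. The function $g$ is a Lipschitz function of $(\xi,\xi')$, so its influences are $o(1)$. Let $g_I$ be the average of $g$ over the variables in $I$. It commutes with $\sP_I$, and $\|g-g_I\|_4=o(1)$ uniformly in $I$. By Proposition~\ref{prop:tools}(3),
\[
|\langle\xi_I,[\sP_I,g]\xi'_I\rangle|\le o(1)\,\|\xi_I\|_2\|\xi'_I\|_2 .
\]
Summing over $I$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:block}
There is an absolute function $\vartheta$, with $\vartheta(R)\to0$ as $R\to\infty$, for which the following holds. There are projections $p,p^0$ on $\ell^2(X_\kappa;\mathcal S)$ such that:
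\begin{enumerate}
\item $p^0$ has propagation zero, and $\rank p-\rank p^0=1$;
\item all entries of $p-p^0$ have norm $o(1)$;
\item for each fixed $R$, we have $\|1_Up1_V\|\le\vartheta(R)+o(1)$ whenever $d(U,V)>R$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a continuous $\varphi\colon[0,1]\to[0,1]$ which equals $1$ on $[0,\delta_0/2]$ and $0$ on $[\delta_0,1]$. Put
\[
T_0:=\varphi(\Delta)^2,\qquad T_1:=T_0D,\qquad T_2:=T_0\sP .
\]
Let $v,v'$ be unit vectors with distant supports. Polynomial approximation of $\varphi$ shows that $\int|\varphi(\Delta)v||\varphi(\Delta)v'|$ is small, at an absolute rate. By Lemma~\ref{lem:local}(2), the commuting operators $T_0,T_1,T_2$ satisfy an estimate of the form (3). Hence so does every fixed continuous function of them. Their joint spectrum lies in the compact set
\[
\{(t_0,t_1,t_2):|t_1|\le2t_0,\ 0\le t_2\le t_0\le1\}.
\]

By \eqref{eq:symbol} and Proposition~\ref{prop:energy}, there is an absolute $\delta_1>0$ such that $T_2$ is a projection on the spectral subspace $|D|<\delta_1$. Let $h$ be the function $t/\delta_1$ truncated to $[-1,1]$, and set
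\[
u:=(e^{i\pi h(D)}+1)T_2-1 .
\]
This is a unitary with $\varsigma u\varsigma=u^*$. It is a continuous function of $T_0,T_1,T_2$, because $(e^{i\pi h(t_1/t_0)}+1)t_2$ extends continuously to the set above. Define the projections
\[
p:=\tfrac12(1+\varsigma u),\qquad p^0:=\tfrac12(1-\varsigma).
\]
Then $p-p^0=\frac12\varsigma(u+1)$. Since $D$ is odd and commutes with $T_2$, only $\ker D$ contributes to the trace of this operator. The intersection of $\ker D$ with the range of $T_2$ consists of the constant functions with values in degree zero. So $\rank p-\rank p^0=1$.

Finally, $p-p^0=Q(p-p^0)Q$. By Lemma~\ref{lem:local}(1), its entries are $o(1)$, and it is within $o(1)$ of its compression to $X_\kappa$. So the compression of $p$ to $X_\kappa$ is within $o(1)$ of a projection. We replace $p$ with that projection and $p^0$ with its restriction. This does not change the difference of the ranks.
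\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{ssec:final}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $i\ge2$, carry out the construction with $\kappa=1/i$. Take $\ell$ so large that the errors in Proposition~\ref{prop:block} are at most $1/i$ for all integers $R\le i$. Let $X_i:=X_\kappa$, with projections $p_i,p_i^0$. Embed each $\mathcal S$ into $\mathcal H_0$, and let $X$ be the coarse disjoint union of the $X_i$.

Since $\vartheta$ does not depend on $i$, the block-diagonal projections $p$ and $p^0$ are quasi-local. They are locally compact, and they satisfy (3).

In the $i$-th graph $\X$, repeatedly delete an edge from a cycle of length at most $i$. This leaves a connected graph of girth greater than $i$ and valency at most $2|S|$. By Proposition~\ref{prop:embedding}, the balls of radius $i$ about points of $X_i$ are unchanged. So the coarse structure of $X$ is unchanged, which gives (1).

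The maps $f_i$ from Proposition~\ref{prop:embedding} satisfy
\[
\min\{d(a,b),i\}\le\|f_i(a)-f_i(b)\|^2\le25\,d(a,b).
\]
Since each $X_i$ is finite, they are coarse embeddings with common control functions. Placing their images far apart gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $X$ from Theorem~\ref{thm:B}, and let $\mathcal N$ be the kernel of
\[
K_0(C^*_q(X))\longrightarrow K_0(C^*_q(X)/G_q(X)).
\]
Suppose that $\iota_*(y)\in\mathcal N$. By Proposition~\ref{prop:known}(1), $y$ vanishes in $K_0(C^*(X)/G(X))$, so it comes from $K_0(G(X))$. By Proposition~\ref{prop:known}(2), it comes from the compact operators. Hence $\rank(\iota_*(y))=0$.

On the other hand, $[p]-[p^0]$ lies in $\mathcal N$ and has rank $(1,1,\dots)$. So it is not in the image of $\iota_*$.

Replacing $p_i$ and $p_i^0$ with direct sums of $r_i$ copies, for any sequence $r_i\ge0$, preserves all the estimates. Therefore the image of $\mathcal N$ in the cokernel of $\iota_*$ maps onto $\prod_i\ZZ/\bigoplus_i\ZZ$, which has uncountable rank.
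\end{proof}

\end{document}
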